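\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\BR}{{\sf BR}_0}
\newcommand{\HA}{{\rm HA}^\omega}
\newcommand{\es}{\langle\,\rangle}
\newcommand{\ext}[1]{\widehat{#1}}

\begin{document}

\title{A Short Constructive Interpretation of Ramsey's Theorem via Greedy Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short constructive proof of the dialectica interpretation of Ramsey's theorem for pairs, in the form established by Oliva and Powell. The proof consists of two bar recursions of lowest type and a counting argument on a finite interval. It needs neither the Erd\H{o}s--Rado tree nor an interpretation of the infinite pigeonhole principle.
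\end{abstract}

\section{Introduction}

Kreisel's no-counterexample interpretation \cite{Kreisel} replaces an infinite object, which may be impossible to compute, by an approximation that passes a given test. By work of Spector \cite{Spector}, bar recursion computes such approximations for theorems of classical analysis. Whether the resulting program can be understood depends heavily on the proof one starts from, since each ineffective lemma contributes an approximation whose accuracy must be matched to the others.

Oliva and Powell \cite{OP} carried this out for the Erd\H{o}s--Rado proof of Ramsey's theorem. They interpret countable choice, weak K\"onig's lemma and the infinite pigeonhole principle, and then fit the three programs together. In this article we reach the same theorem from a different starting point. We build monochromatic sets greedily in one colour, and count in the other. A single number $N$ then specifies all the accuracy that is required.

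Section \ref{sec-classical} introduces the greedy sets, and Section \ref{sec-br} the recursion schema. The theorem is proved in Section \ref{sec-proof}. Section \ref{sec-games}, on which the proof does not depend, expresses the program in terms of selection functions.

\subsection{Preliminaries}

We write ${\rm T}$ for G\"odel's primitive recursive functionals and $\HA$ for weakly extensional Heyting arithmetic in all finite types \cite{Kohlenbach}. The set $\NN^*$ of finite sequences is identified with $\NN$ by a primitive recursive bijection that sends the empty sequence $\es$ to $0$.

\medskip\noindent\textbf{Notation.} We put $\BB=\{0,1\}$ and write
\begin{description}
\item $|s|$ for the length of $s$, and $s*t$ for concatenation, where a number counts as a sequence of length one;
\item $\ext{s}$ for $s$ followed by infinitely many zeros;
\item $[F](l)$ for $\langle F0,\dots,F(l-1)\rangle$;
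\item $Y^N$ for $\{n\in Y: n<N\}$, and $\#Y^N$ for its cardinality, when $Y\subseteq\NN$ and $N$ is a number.
\end{description}

\subsection{Ramsey's theorem for pairs}

A \emph{colouring} is a symmetric map $c\colon\NN^2\to\BB$. Ramsey's theorem provides an infinite set all of whose two-element subsets receive the same colour. In its dialectica interpretation, a functional $\eta$ examines a proposed colour $x$ and enumeration $F$, and decides how far they will be checked. Below, $\BR$ is bar recursion on sequences of numbers with numerical values (Definition \ref{def-br}).

\begin{maintheorem}
For every colouring $c$ and every $\eta\colon\BB\times\NN^\NN\to\NN$ there are $x\in\BB$ and $F\colon\NN\to\NN$ such that
\begin{equation}\label{main}
\forall k\le\eta_xF\,\bigl(Fk\ge k\wedge\forall i,j\le k\,(Fi<Fj\to c(Fi,Fj)=x)\bigr).
\end{equation}
The witnesses are computed from $c$ and $\eta$ by closed terms of ${\rm T}+\BR$, and (\ref{main}) is provable in $\HA$ from the defining equation of $\BR$.
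\end{maintheorem}

Classically, the existence of $x$ and $F$ is immediate from Ramsey's theorem. As in \cite{OP}, the point is to construct them and to verify the construction constructively.

Call a finite sequence \emph{$x$-homogeneous} if it is strictly increasing and every pair of distinct entries has colour $x$. The entry at position $k$ of such a sequence is at least $k$. Hence (\ref{main}) follows as soon as
\begin{equation}\label{goal}
[F](l)\text{ is $x$-homogeneous for some }l>\eta_xF,
\end{equation}
and this is what we shall prove.

\subsection{Comparison to existing work}

The closest work is \cite{OP}, from which the statement is taken. As described there, Bellin \cite{Bellin} had obtained a related finitary theorem by cut elimination, and Kreuzer \cite{Kreuzer} a bar recursive realiser based on the formalisation of the Erd\H{o}s--Rado proof in \cite{KK}. Other work studies the functionals provably recursive from Ramsey's theorem \cite{KK2} and bounds for program termination \cite{BOS}. Powell \cite{Powell} suggests looking for a clearer account of how the approximations are built.

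There are also intuitionistic reformulations of Ramsey's theorem, due to Veldman and Bezem \cite{VB} and to Berardi and Steila \cite{BS}. Coquand \cite{Coquand} gives a particularly short proof of the former. These are closure theorems for almost full or $H$-well-founded relations, proved by induction on well-founded trees supplied by the hypotheses. In the Main Theorem only $\eta$ is given, and we use only induction on numbers.

Our ingredients have well-known sources. The classical argument of Section \ref{sec-classical} is a version of the usual proof of the Erd\H{o}s--Dushnik--Miller theorem \cite{DM} in the countable case. Counting the neighbours of a maximal independent set goes back to Erd\H{o}s and Szekeres \cite{ES}. Lemma \ref{lem-choice} is the standard bar recursive interpretation of $\Sigma^0_1$-comprehension (cf.\ \cite{Spector,Kohlenbach}), which we prove in full. The use of a bar recursive counter to measure a tree follows Howard and Kreisel \cite{Howard68,Howard81}. The contribution here is to combine these ideas, letting the Erd\H{o}s--Szekeres bound depend on a guess at the greedy sets. Compared with \cite{OP}, this has three benefits.

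\begin{enumerate}
\item \textbf{There is no intermediate branch.} Every greedy set is already monochromatic. So there is no min-monochromatic branch to encode in a binary tree, to recover from a path, or to thin out by the infinite pigeonhole principle.
\item \textbf{A finite sum replaces the interpretation of weak K\"onig's lemma.} Its verification is one chain of inequalities.
\item \textbf{Only one object is approximated.} The accuracy required of it is the value of that sum, so no separate calibration is needed.
\end{enumerate}

No stronger recursion is used in exchange. By Theorem \ref{thm-eps}, $\BR$ is definable from the product of selection functions at the types used in \cite{OP}.

\section{A Classical Proof of Ramsey's Theorem}\label{sec-classical}

Fix a colouring $c$. For each finite sequence $s$ we collect the numbers that can follow $s$ in colour $0$, and from these we greedily pick a set of colour $1$.

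\begin{definition}[Greedy sets]
For $s\in\NN^*$ define $X_s$ and, by recursion on $n$, its subset $G_s$:
\begin{align*}
n\in X_s&\iff a<n\text{ and }c(a,n)=0\text{ for every entry $a$ of $s$},\\
n\in G_s&\iff n\in X_s\text{ and }c(a,n)=1\text{ for every $a\in G_s$ with $a<n$}.
\end{align*}
\end{definition}

Both relations are primitive recursive in $c$, and $X_{\es}=\NN$.

\begin{lemma}\label{lem-greedy}
For all $s$ and $N$:
\begin{itemize}
\item[$(i)$] every pair of distinct elements of $G_s$ has colour $1$;
\item[$(ii)$] if $s$ is $0$-homogeneous and $a\in G_s$, then $s*a$ is $0$-homogeneous;
\item[$(iii)$] $\#X_s^N\le\sum_{a\in G_s^N}\bigl(1+\#X_{s*a}^N\bigr)$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts $(i)$ and $(ii)$ hold by definition. For $(iii)$, let $n\in X_s^N$. Either $n\in G_s^N$, or $c(a,n)=0$ for some $a\in G_s$ with $a<n$. In the second case $a\in G_s^N$ and $n\in X_{s*a}^N$.
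\end{proof}

This lemma is constructive, and is all we need from this section. Its classical consequence explains the construction to come.

\begin{theorem}[Ramsey's theorem]
The colouring $c$ has an infinite monochromatic set.
\end{theorem}

\begin{proof}
If some $G_s$ is infinite, apply $(i)$. Otherwise $(iii)$ shows that whenever $X_s$ is infinite, so is $X_{s*a}$ for some $a\in G_s$. Start from $\es$ and keep appending the least such $a$. By $(ii)$ this gives an infinite set of colour $0$.
\end{proof}

\section{Bar Recursion of Lowest Type}\label{sec-br}

We need only the following special case of Spector's schema.

\begin{definition}[Bar recursion]\label{def-br}
Given $\omega\colon\NN^\NN\to\NN$ and $h\colon\NN^*\times\NN^\NN\to\NN$, the schema $\BR$ provides a function $B\colon\NN^*\to\NN$ with
\begin{equation}\label{br}
B(s)=\begin{cases}
0&\text{if }\omega\ext{s}<|s|,\\
h(s,\lambda n.B(s*n))&\text{otherwise.}
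\end{cases}
\end{equation}
\end{definition}

Its first use is to choose witnesses for a sequence of existential statements. We guess $0$ for each, and revise the guess if the rest of the computation brings a witness into view.

\begin{lemma}[Approximate choice]\label{lem-choice}
Given a decidable relation $P(e,n)$ and $\omega,q\colon\NN^\NN\to\NN$, we can construct $v\colon\NN\to\NN$ such that
\[
\forall e\le\omega v\,\bigl(\exists n<qv\;P(e,n)\to P(e,ve)\bigr).
\]
\end{lemma}

\begin{proof}
Using $\BR$, define finite sequences
\[
V(t)=\begin{cases}
\es&\text{if }\omega\ext{t}<|t|,\\
a_t*V(t*a_t)&\text{otherwise,}
\end{cases}
\]
where $a_t$ is the least $n<q\bigl(\ext{t*0*V(t*0)}\bigr)$ with $P(|t|,n)$, and $a_t=0$ if this search fails. Put $w=V(\es)$ and $v=\ext{w}$.

Every initial segment $t$ of $w$ satisfies $w=t*V(t)$, by induction on $|t|$. Indeed, if this holds for a proper initial segment $t$, then $V(t)$ is nonempty, and so
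\begin{equation}\label{unfold}
w=t*a_t*V(t*a_t).
\end{equation}
Taking $t=w$ shows that $V(w)$ is empty, whence $\omega v<|w|$.

Now let $e\le\omega v$ and $t=[v](e)$. This is a proper initial segment of $w$, so $ve=a_t$ by (\ref{unfold}). If the search for $a_t$ succeeds, then $P(e,ve)$. If it fails, then $w=t*0*V(t*0)$ by (\ref{unfold}). Its bound was therefore $qv$, and no $n<qv$ satisfies $P(e,n)$.
\end{proof}

\section{A Constructive Proof of Ramsey's Theorem}\label{sec-proof}

We would like to submit the increasing enumeration of $G_s$ to $\eta_1$, but we cannot decide whether $G_s$ has a next element. We therefore work with guesses. A \emph{guess} is any family $f=(f_s)_{s\in\NN^*}$ of functions $f_s\colon\NN\to\NN$. It is \emph{correct below $N$} if, for every strictly increasing $s$ with entries below $N$,
\[
[f_s](\#G_s^N)\text{ lists $G_s^N$ in increasing order.}
\]
We first show that a guess can be made correct below a bound that depends on the guess itself. We then supply a bound that suffices.

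\subsection{Enumerating the greedy sets}

\begin{lemma}\label{lem-guess}
For every functional $Q$ from guesses to numbers, we can construct a guess $f$ that is correct below $Qf$.
\end{lemma}

\begin{proof}
Code the pairs $(s,k)$ bijectively by numbers $e(s,k)$, and identify a guess $f$ with the function $v$ given by $v(e(s,k))=f_sk$. Apply Lemma \ref{lem-choice} with $q=Q$, with
\[
P(e(s,k),n)\iff n\in G_s\wedge\#G_s^n=k,
\]
and with $\omega f$ the largest of the finitely many codes $e(s,k)$ for which $k\le Qf$ and $s$ is strictly increasing with entries below $Qf$.

Let $f$ be the result and $N=Qf$. For such an $s$ and any $k<\#G_s^N$ we have $e(s,k)\le\omega f$. Exactly one $n$ satisfies $P(e(s,k),n)$, namely the entry at position $k$ in the increasing list of $G_s^N$. Since this $n$ is below $N$, it equals $f_sk$.
\end{proof}

\subsection{The counting argument}

For an arbitrary guess $f$, use $\BR$ with control $\eta_0$ to define
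\begin{equation}\label{count}
R^f(s)=\begin{cases}
0&\text{if }\eta_0\ext{s}<|s|,\\[1mm]
1+\displaystyle\sum_{k<\eta_1f_s}R^f(s*f_sk)&\text{otherwise.}
\end{cases}
\end{equation}
One may think of $R^f(s)$ as a Ramsey bound: if the guess is right, this many elements of $X_s$ are enough to finish the construction from $s$.

\begin{proof}[Proof of the Main Theorem]
By Lemma \ref{lem-guess} with $Qf=R^f(\es)$, take a guess $f$ that is correct below $N=R^f(\es)$. Write $R$ for $R^f$. Call $s$ \emph{large} if it is $0$-homogeneous, its entries are below $N$, and
\[
R(s)\le\#X_s^N.
\]
This property is decidable, and $\es$ has it because $\#X_{\es}^N=N$.

Starting from $s=\es$, append the least $a\in G_s^N$ for which $s*a$ is large, as long as there is one. After at most $N$ steps we reach a large $s$ with no such extension. By Lemma \ref{lem-greedy}$(ii)$, this means that
\begin{equation}\label{stuck}
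1+\#X_{s*a}^N\le R(s*a)\qquad\text{for all }a\in G_s^N.
\end{equation}

If $\eta_0\ext{s}<|s|$, then $x=0$ and $F=\ext{s}$ satisfy (\ref{goal}) with $l=|s|$.

Otherwise put $l=\#G_s^N$. Then
\begin{align*}
1+\sum_{k<\eta_1f_s}R(s*f_sk)
&\le\#X_s^N&&\text{by (\ref{count}), as $s$ is large,}\\
&\le\sum_{a\in G_s^N}R(s*a)&&\text{by Lemma \ref{lem-greedy}$(iii)$ and (\ref{stuck}),}\\
&=\sum_{k<l}R(s*f_sk)&&\text{as $f$ is correct below $N$.}
\end{align*}
Comparing the first and last sums gives $l>\eta_1f_s$. The sequence $[f_s](l)$ lists $G_s^N$ in increasing order, so it is $1$-homogeneous by Lemma \ref{lem-greedy}$(i)$. Thus $x=1$ and $F=f_s$ satisfy (\ref{goal}).

Apart from $V$ and $R^f$, all the definitions used are primitive recursive in their parameters. Every case distinction and induction concerns a decidable formula. Hence $x$ and $F$ are given by terms of ${\rm T}+\BR$, and the verification takes place in $\HA$ with (\ref{br}).
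\end{proof}

\begin{remark}
No continuity assumption or bar induction was used. The proof also gives $Fk<N$ for all $k\le\eta_xF$. When $\eta_0$ and $\eta_1$ are constants $a$ and $b$, we get $N=1+b+\dots+b^a$, so any colouring of that many points has $a+1$ points pairwise of colour $0$ or $b+1$ points pairwise of colour $1$.
\end{remark}

\subsection{Summary of the construction}

Given $c$ and $\eta$, the program runs as follows.
\begin{itemize}
\item[(A)] \textbf{The guess.} Compute $f$ by Lemma \ref{lem-guess} for $Qf=R^f(\es)$, and let $N=Qf$.
\item[(B)] \textbf{The search.} Set $s=\es$. While some $a\in G_s^N$ has $R^f(s*a)\le\#X_{s*a}^N$, append the least one to $s$.
\item[(C)] \textbf{The output.} Return $(0,\ext{s})$ if $\eta_0\ext{s}<|s|$, and $(1,f_s)$ otherwise.
\end{itemize}

\section{A Game-Theoretic Reading}\label{sec-games}

The program of \cite{OP} is written with the product of selection functions of Escard\'o and Oliva \cite{EO}. Consider a game whose moves and outcomes are numbers. It is specified by selection functions $\varepsilon_u\colon\NN^\NN\to\NN$ for $u\in\NN^*$, together with an outcome function and a control function $q,\omega'\colon\NN^\NN\to\NN$. The product assigns to each position $u$ an optimal continuation $E(u)\in\NN^\NN$, written ${\sf EPS}^{\omega'}_u(\varepsilon)(q_u)$ in \cite{OP}. Its defining equation is
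\[
E(u)=\begin{cases}
\mathbf{0}&\text{if }\omega'\ext{u}<|u|,\\
a*E(u*a)&\text{otherwise,}
\end{cases}
\qquad a=\varepsilon_u\bigl(\lambda n.\,q(u*n*E(u*n))\bigr).
\]

Step (A) is such a game, with one player for each pair $(s,k)$. The player looks at the outcome $N$ of playing $0$. If $G_s^N$ has an element at position $k$, the player plays that element, and otherwise plays $0$.

The sum (\ref{count}) is also the outcome of such a game, as is any instance of $\BR$. The idea is to let even moves describe a position and odd moves report a value.

\begin{theorem}\label{thm-eps}
$\BR$ is definable in ${\rm T}$ from the product of selection functions with moves and outcomes in $\NN$. Hence so are the witnesses of the Main Theorem.
\end{theorem}

\begin{proof}
Let $\omega$ and $h$ be given. Put $\pi(2n)=n$ and $\pi(2n+1)=0$, and apply $\pi$ and doubling to sequences entrywise. Define
\[
\omega'\alpha=\omega(\pi\alpha),\qquad
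\varepsilon_up=2h(\pi u,\lambda n.\,p(2n))+1.
\]
Let $q\alpha=r$ if the first odd number among $\alpha(0),\dots,\alpha(\omega'\alpha)$ is $2r+1$, and $q\alpha=0$ if there is none. Put $\alpha_s=(2s)*E(2s)$ and $B(s)=q\alpha_s$.

Each entry of $E(2s)$ is odd or zero, as one sees by unfolding the equation for $E$ up to that entry. Hence $\pi\alpha_s=\ext{s}$, and $\omega'\alpha_s=\omega'\ext{2s}=\omega\ext{s}$. If $\omega\ext{s}<|s|$, then $E(2s)=\mathbf{0}$ and $B(s)=0$. Otherwise the first odd entry of $\alpha_s$ occurs at position $|s|\le\omega'\alpha_s$, and it equals $2h(s,\lambda n.\,q\alpha_{s*n})+1$. Thus $B(s)=h(s,\lambda n.B(s*n))$, and (\ref{br}) holds.
\end{proof}

\end{document}
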